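\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rest}{{\restriction}}
\newcommand{\hrtg}{{\rm hrtg}}
\newcommand{\Ax}{{\rm Ax}}
\newcommand{\DC}{{\rm DC}}
\newcommand{\ZF}{{\rm ZF}}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\OD}{{\rm OD}}
\newcommand{\Fil}{{\rm Fil}}
\newcommand{\Rang}{{\rm Rang}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\cfid}{\text{\rm cf-id}}
\newcommand{\cF}{{\mathscr F}}
\newcommand{\cG}{{\mathscr G}}
\newcommand{\cP}{{\mathscr P}}

\begin{document}

\title{A short proof of the pcf theorem in ZF+DC+AX$_4$}
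\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E04, 03E25; Secondary 03E45}
\keywords{set theory, weak axiom of choice, pcf, ordinal definability}

\begin{abstract}
We give a short proof of Shelah's pcf theorem in $\ZF+\DC+\Ax_4$, for an
arbitrary index set and with uniformly definable scales. We show directly
that the functions in the product which are ordinal definable from the
data are cofinal in it. The scales are then obtained by always taking the
first definable upper bound. No ranks, exact upper bounds or closure
operations are used, and the hypotheses are somewhat weaker than the
original ones.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent\S0\quad Introduction
\begin{enumerate}
\item[] [In \S(0A) we describe the proof and its relation to earlier
work. In \S(0B) we fix notation.]
\end{enumerate}

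\noindent\S1\quad The definable functions are cofinal
\begin{enumerate}
\item[] [After discarding the coordinates of small cofinality, we show
that every set of fewer than $\hrtg(Y)$ definable functions has a
definable bound. This is Claim \ref{main}, the main point.]
\end{enumerate}

\noindent\S2\quad The pcf theorem
\begin{enumerate}
\item[] [An unbounded increasing sequence is bounded on one part of $Y$
and cofinal on the rest. Iterating this gives Theorem \ref{pcf}.]
\end{enumerate}

\section{Introduction}

\subsection*{(0A) Background and results}

The axiom $\Ax_4$ of Shelah \cite{Sh835} says that $[\lambda]^{\aleph_0}$
is well orderable for every $\lambda$. The main theorem of \cite{Sh1005}
(Theorem 1.7 there) is that $\ZF+\DC$ and a weak form of $\Ax_4$ suffice
for a pcf analysis of $\Pi\bar\delta=\prod_{s\in Y}\delta_s$. Here $Y$ is
any set and the cofinalities of the $\delta_s$ are large relative to $Y$.
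We reprove this theorem, including its definability assertion, as
Theorem \ref{pcf}.

The difficulty is to \emph{choose} an upper bound at each limit stage of a
scale. In \cite[1.5]{Sh1005} one first finds exact upper bounds attached
to pairs of $\aleph_1$-complete filters. These are unique only modulo a
filter, so representatives are selected using a well founded closure
operation and a set $\Fil^4_{\aleph_1}(Y)$ of codes. The filters met later
in the construction need not be $\aleph_1$-complete, and they require a
second argument in \cite[1.7]{Sh1005}.

All this can be avoided if one has in advance a well ordered cofinal subset
of $\Pi\bar\delta$. That such a set suffices is shown in
\cite[2.13]{Sh1005}, by applying the $\ZFC$ pcf theorem in an inner model.
But the set is obtained there from the theorem itself or from a stronger
axiom \cite[2.3, 2.11]{Sh1005}. One can also approach it through the
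decomposition of ${}^Y\mu$ in \cite[\S1]{Sh835} and \cite[2.19]{Sh1005},
which uses the same closure operation and codes together with
Galvin--Hajnal ranks.

We take the set $\cF$ of \emph{all} members of $\Pi\bar\delta$ which are
ordinal definable from the data. To see that it is cofinal, it is enough to
bound in $\cF$ every subset of $\cF$ of size $<\hrtg(Y)$. For countable
subsets this is what $\Ax_4$ gives. A counterexample of least size can be
taken to be an increasing chain, of regular uncountable length $\kappa$,
and as $\cF$ is well ordered such a chain is just a function from $\kappa$
to the ordinals. By $\DC$, one of these functions is least modulo some
filter on $\kappa$. It is unique only modulo the filter, but now this does
no harm: \emph{two increasing chains which agree cofinally often have the
same supremum}. So no representatives need to be selected. Also, the
resulting cofinality is pointwise, so the completeness of the filters on
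$Y$ never matters.

Claim \ref{main}, which carries this out, is the new step. The other
claims adapt known arguments, and we prove them in full. Claim
\ref{ladder} follows Larson--Shelah \cite[Theorem 3.1]{LS}; it can be
skipped if $\cf(\delta_s)\ge\theta$ for all $s$. Claim \ref{least} is a
rank-free form of Shelah's observation that a function is determined,
modulo a suitable ideal, by its rank and that ideal; see
\cite[\S(0B)]{Sh835}, and \cite{GH} for the ranks. Taking a supremum over
all filters in order to remove a parameter is from \cite[1.5]{Sh1005}.
Claim \ref{split} is the stabilization argument familiar from pcf theory
under $2^{|\mathfrak a|}<\min(\mathfrak a)$; see \cite[Ch.~24]{J}.

The plan of excluding a first failure of uncountable cofinality is in the
spirit of Silver's theorem. For ordinal definability it has precedents in
\cite{Sh497}, in Goldberg--Poveda \cite{GP} and, closest to our use, in
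Benhamou--Cummings--Goldberg--Hayut--Poveda \cite{BCGHP}. The last paper
proves in $\ZFC$ that covering for HOD cannot first fail at a singular
strong limit cardinal of uncountable cofinality.

\subsection*{(0B) Preliminaries}

\begin{convention}
We work in $\ZF+\DC$. So countable choice holds, and countable unions of
countable sets are countable. Cardinals are well ordered cardinals, and
filters are proper.
\end{convention}

\begin{definition}
1) $\hrtg(T)$ is the least nonzero ordinal onto which $T$ cannot be mapped.

\noindent
2) $\Fil(T)$ is the set of $\aleph_1$-complete filters on $T$.

\noindent
3) For a filter $D$ on $Y$ and $A\subseteq Y$, let
$D+A=\{B\subseteq Y: B\cup(Y\setminus A)\in D\}$. This is a filter unless
$Y\setminus A\in D$, in which case it is $\cP(Y)$. We write $f<_Dg$ for
$\{s:f(s)<g(s)\}\in D$, also when $D=\cP(Y)$.

\noindent
4) For a sequence $\bar\delta=\langle\delta_s:s\in Y\rangle$ of limit
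ordinals, $\cfid_{<\theta}(\bar\delta)$ consists of the sets
$A\subseteq Y$ for which there is a sequence $\langle u_s:s\in A\rangle$
with each $u_s$ a cofinal subset of $\delta_s$ of order type $<\theta$.

\noindent
5) Let $\partial$ be an uncountable cardinal. A \emph{witness to}
$\Ax_{4,\lambda,\partial}$ is a sequence
$\bar w=\langle w_i:i<i(*)\rangle$ of subsets of $\lambda$, each of
cardinality $<\partial$, such that every countable subset of $\lambda$ is
included in some $w_i$. (Under $\Ax_4$ there is always one.)
\end{definition}

Let $\OD_p$ be the class of sets definable from the set $p$ and finitely
many ordinals. We quote only its basic properties, which hold in $\ZF$
(\cite{MS}, \cite[Ch.~13]{J}). The class $\OD_p$ and a well ordering of it
are defined from $p$ by formulas not depending on $p$. A set definable from
finitely many members of $\OD_p$ belongs to $\OD_p$.

\section{The definable functions are cofinal}

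For the rest of the paper we assume:

\begin{hypothesis}\label{hyp}\
\begin{enumerate}
\item[(a)] $\bar\delta=\langle\delta_s:s\in Y\rangle$ is a sequence of
limit ordinals, $Y\ne\emptyset$, and $\mu=\sup_{s\in Y}\delta_s$;
\item[(b)] $\bar w$ is a witness to $\Ax_{4,\lambda,\partial}$, where
$\lambda\ge\hrtg({}^Y\mu)$, so $\lambda>\mu$;
\item[(c)] $\theta$ is a cardinal, possibly singular, such that
\begin{enumerate}
\item[$(\alpha)$] $\partial<\theta$,
\item[$(\beta)$] $\hrtg(\cP(Y))\le\theta$,
\item[$(\gamma)$] $\hrtg(\Fil(\kappa))\le\theta$ for every regular
uncountable $\kappa<\hrtg(Y)$;
\end{enumerate}
\item[(d)] $D_*$ is a filter on $Y$, and $Y\setminus A\in D_*$ for every
$A\in\cfid_{<\theta}(\bar\delta)$.
\end{enumerate}
\end{hypothesis}

\begin{definition}
1) Let $p=(\bar\delta,\bar w)$ and $\cF=\OD_p\cap\Pi\bar\delta$. The word
``first'' refers to the well ordering of $\OD_p$.

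\noindent
2) A set $T$ is \emph{small} when $\hrtg(T)\le\theta$. Subsets and images
of small sets are small, and a well orderable set is small iff its
cardinality is $<\theta$.

\noindent
3) Let $Z=\{s\in Y:\cf(\delta_s)\ge\theta\}$, so $Z\in\OD_p$. For
$f,g\in\Pi\bar\delta$, let $f\le g$ mean that $f(s)\le g(s)$ for all
$s\in Z$.

\noindent
4) For $\cG\subseteq\Pi\bar\delta$, let $\sup\cG$ be the function on $Y$
with value $\sup\{g(s):g\in\cG\}$ at $s\in Z$ and value $0$ elsewhere.
\end{definition}

\begin{observation}\label{sup}
If $\cG\subseteq\Pi\bar\delta$ is small then $\sup\cG\in\Pi\bar\delta$.
If in addition $\cG\in\OD_p$ then $\sup\cG\in\cF$, whether or not
$\cG\subseteq\cF$.
\end{observation}

\begin{proof}
For $s\in Z$, the set $\{g(s):g\in\cG\}$ is a small subset of $\delta_s$,
so its cardinality is $<\theta\le\cf(\delta_s)$. The function $\sup\cG$ is
definable from $\cG$, $Z$ and $Y$.
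\end{proof}

We first check that the coordinates outside $Z$ may be ignored.

\begin{claim}\label{ladder}
$Z\in D_*$.
\end{claim}

\begin{proof}
It suffices to show that every limit ordinal $\delta\le\mu$ with
$\cf(\delta)<\theta$ has a cofinal subset in $\OD_p$ of cardinality
$<\theta$. Indeed, taking the first such subset of each $\delta_s$, for
$s\notin Z$, then shows that $Y\setminus Z\in\cfid_{<\theta}(\bar\delta)$.

For $\alpha\le\mu$ of cofinality $\aleph_0$, let $c_\alpha=w_i\cap\alpha$
for the least $i$ which makes this set cofinal in $\alpha$. This settles
the case $\cf(\delta)=\aleph_0$, so assume $\cf(\delta)>\aleph_0$. For a
club $C$ of $\delta$ let
$c[C]=\bigcup\{c_\alpha:\alpha\in C,\ \cf(\alpha)=\aleph_0\}$. Call an
interval \emph{unavoidable} if it meets $c[C]$ for every club $C$ of
$\delta$.
\begin{enumerate}
\item[$(*)$] For every $\beta<\delta$ there is $\beta'\in(\beta,\delta)$
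such that $[\beta,\beta')$ is unavoidable.
\end{enumerate}
[Why? Otherwise, by $\DC$ choose $\beta<\beta_0<\beta_1<\dots<\delta$ and
clubs $C_n$ such that $c[C_n]\cap[\beta,\beta_n)=\emptyset$ and
$\beta_{n+1}\in C_0\cap\dots\cap C_n$. Then $\alpha=\sup_n\beta_n$ has
cofinality $\aleph_0$ and belongs to every $C_n$. So $c_\alpha$ misses
$[\beta,\alpha)$, although it is cofinal in $\alpha$.]

Start from $0$, always pass to the least $\beta'$ given by $(*)$, and take
suprema at limit steps. This cuts $\delta$ into unavoidable intervals,
whose left endpoints form a cofinal set $e\in\OD_p$. Let $C$ be a club of
$\delta$ of cardinality $\cf(\delta)$. The set $c[C]$ meets each of the
intervals, and each $c_\alpha$ has order type $<\partial$. Hence
$|e|\le|c[C]|\le|C\times\partial|<\theta$.
\end{proof}

\begin{claim}\label{least}
Let $\kappa$ be regular and uncountable, and let $X$ be a nonempty set of
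functions from $\kappa$ to the ordinals. Then there are $x\in X$ and a
filter $E\in\Fil(\kappa)$, containing all co-bounded subsets of $\kappa$,
such that $x$ is \emph{$E$-least in $X$}, that is,
\[
\{\xi<\kappa:x(\xi)\le y(\xi)\}\in E\quad\text{for every }y\in X.
\]
\end{claim}

\begin{proof}
For $x\in X$ and countable $C\subseteq X$ let
\[
B(x,C)=\{\xi<\kappa:x(\xi)\le y(\xi)\text{ for all }y\in C\}.
\]
It is enough to find $x$ such that $B(x,C)$ is unbounded in $\kappa$ for
every such $C$. The sets $B(x,C)\setminus\beta$, for $\beta<\kappa$, then
generate a filter as required; it is $\aleph_1$-complete by countable
choice.

Suppose there is no such $x$. By $\DC$ choose nonempty countable sets
$C_0\subseteq C_1\subseteq\dots\subseteq X$ such that $B(x,C_{n+1})$ is
bounded for every $x\in C_n$. Let $C=\bigcup_nC_n$. The countably many sets
$B(x,C)$, for $x\in C$, are bounded in $\kappa$. But they cover $\kappa$,
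since for each $\xi$ the set $\{x(\xi):x\in C\}$ has a minimum. This
contradicts $\cf(\kappa)>\aleph_0$.
\end{proof}

\begin{claim}\label{main}
1) Every subset of $\cF$ of cardinality $<\hrtg(Y)$ is bounded in
$(\cF,\le)$.

\noindent
2) $\cF$ is cofinal in $(\Pi\bar\delta,\le)$, hence in
$(\Pi\bar\delta,<_D)$ for every filter $D\supseteq D_*$.
\end{claim}

\begin{proof}
1) Let $\langle f_\alpha:\alpha<\gamma\rangle$ list $\cF$ in the order of
$\OD_p$. The list belongs to $\OD_p$, and
$\gamma<\hrtg({}^Y\mu)\le\lambda$. Toward a contradiction, let
$\kappa<\hrtg(Y)$ be the least cardinality of an unbounded subset of
$(\cF,\le)$. Note that $\kappa<\theta$ by \ref{hyp}(c)$(\beta)$.
\begin{enumerate}
\item[$(*)_1$] $\kappa$ is uncountable.
\end{enumerate}
[Why? The indices of countably many members of $\cF$ lie in a single $w_i$.
The set $\{f_\alpha:\alpha\in w_i\cap\gamma\}$ is small and belongs to
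$\OD_p$, so its supremum is in $\cF$ by \ref{sup}.]

Let $X$ be the set of all $x:\kappa\to\gamma$ such that the sequence
$\langle f_{x(\xi)}:\xi<\kappa\rangle$ is $\le$-increasing and unbounded in
$(\cF,\le)$. Then $X\in\OD_p$.
\begin{enumerate}
\item[$(*)_2$] $X\ne\emptyset$ and $\kappa$ is regular.
\end{enumerate}
[Why? Let $\{g_\xi:\xi<\kappa\}\subseteq\cF$ be unbounded. Recursively let
$x(\xi)$ be the least index of a bound for
$\{g_\xi\}\cup\{f_{x(\zeta)}:\zeta<\xi\}$; there is one by the minimality
of $\kappa$. Then $x\in X$. Every cofinal subsequence of this chain is
unbounded too, so $\cf(\kappa)=\kappa$, again by minimality.]

For $x\in X$ let $h_x=\sup\{f_{x(\xi)}:\xi<\kappa\}$, which is in
$\Pi\bar\delta$ by \ref{sup}. Let $\mathbf E$ be the set of
$E\in\Fil(\kappa)$ which contain all co-bounded subsets of $\kappa$, and let
\[
\cG=\{h_x:\ x\in X\text{ is $E$-least in $X$ for some }E\in\mathbf E\}.
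\]
\begin{enumerate}
\item[$(*)_3$] $\cG$ is small.
\end{enumerate}
[Why? If $E\in\mathbf E$ and $x,y$ are both $E$-least in $X$, then they
agree on a member of $E$, hence on an unbounded subset of $\kappa$. As both
chains are increasing, $h_x=h_y$. Thus $E\mapsto h_x$ is a well defined map
from a subset of $\Fil(\kappa)$ onto $\cG$. Now use
\ref{hyp}(c)$(\gamma)$.]

Since $\cG\in\OD_p$, we have $\sup\cG\in\cF$ by \ref{sup}. By \ref{least}
there is $x\in X$ with $h_x\in\cG$. Then $f_{x(\xi)}\le h_x\le\sup\cG$ for
all $\xi<\kappa$, contradicting $x\in X$.

\noindent
2) For an ordinal $\alpha$, let $k_\alpha(s)$ be $\alpha$ if
$\alpha<\delta_s$ and $0$ otherwise, so $k_\alpha\in\cF$. Let
$f\in\Pi\bar\delta$. Since $|\Rang(f)|<\hrtg(Y)$, part (1) gives a bound
$g\in\cF$ for $\{k_\alpha:\alpha\in\Rang(f)\}$. For $s\in Z$ we get
$f(s)=k_{f(s)}(s)\le g(s)$. For the last assertion apply this to $f+1$ and
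recall \ref{ladder}.
\end{proof}

\section{The pcf theorem}

\begin{claim}\label{split}
If (A) then (B), where:
\begin{enumerate}
\item[(A)] $D\supseteq D_*$ is a filter on $Y$, and
$\bar g=\langle g_\alpha:\alpha<\beta\rangle$ is a $<_D$-increasing
sequence of members of $\cF$ with no $<_D$-upper bound in $\Pi\bar\delta$;
\item[(B)]
\begin{enumerate}
\item[(a)] $\beta$ is a limit ordinal of cofinality $\ge\theta$,
\item[(b)] there is $A\in\OD_p\cap\cP(Y)$ such that $A\notin D$, and
$\bar g$ is bounded in $(\Pi\bar\delta,<_{D+A})$ and cofinal in
$(\Pi\bar\delta,<_{D+(Y\setminus A)})$.
\end{enumerate}
\end{enumerate}
\end{claim}

\begin{proof}
\underline{Clause (a)}: Otherwise $\beta$ has a cofinal subset $u$ of
cardinality $<\theta$ (perhaps empty or a singleton). By \ref{sup} and
\ref{ladder}, $\sup\{g_\alpha:\alpha\in u\}+1$ is then a $<_D$-upper bound
of $\bar g$ in $\Pi\bar\delta$.

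\smallskip\noindent
\underline{Clause (b)}: For $h\in\cF$, the sets
$B_{h,\alpha}=\{s:g_\alpha(s)<h(s)\}$ belong to $\OD_p$ and decrease modulo
$D$ as $\alpha$ increases.
\begin{enumerate}
\item[$(*)_1$] $\langle B_{h,\alpha}:\alpha<\beta\rangle$ is eventually
constant modulo $D$.
\end{enumerate}
[Why? The set of $\alpha$ for which $B_{h,\alpha}$ differs modulo $D$ from
all earlier terms injects into $\cP(Y)$. So it is small, and by (a) it is
bounded in $\beta$.]

Let $B_h$ be the earliest term from which this sequence is constant
modulo $D$.
\begin{enumerate}
\item[$(*)_2$] There is $h_*\in\cF$ such that $B_h\subseteq B_{h_*}$ modulo
$D$ for every $h\in\cF$.
\end{enumerate}
[Why? For each $B\in\{B_h:h\in\cF\}$ take the first $h\in\cF$ with $B_h=B$.
As $\cP(Y)$ is small, these functions form a small set. By \ref{sup} and
\ref{main}(2) they have a bound $h_*\in\cF$. Finally, $h\le h_*$ implies
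$B_h\subseteq B_{h_*}$ modulo $D$, since $Z\in D$.]

Let $A=B_{h_*}$. For every $\alpha<\beta$ we have
$A\subseteq B_{h_*,\alpha}$ modulo $D$. So $h_*$ is a $<_{D+A}$-upper bound
of $\bar g$, and therefore $A\notin D$. Given $f\in\Pi\bar\delta$, take
$h\in\cF$ with $f<_Dh$, and take $\alpha$ with $B_{h,\alpha}=B_h$. By
$(*)_2$ we have $f<h\le g_\alpha$ modulo $D+(Y\setminus A)$.
\end{proof}

\begin{theorem}[The pcf theorem]\label{pcf}
Assume $\ZF+\DC$ and Hypothesis \ref{hyp}. Then there are
\[
\varepsilon(*),\quad
\langle D_\varepsilon,\alpha_\varepsilon:\varepsilon\le\varepsilon(*)\rangle,
\quad
\langle A_\varepsilon,E_\varepsilon:\varepsilon<\varepsilon(*)\rangle,\quad
\bar g=\langle g_\alpha:\alpha<\alpha_{\varepsilon(*)}\rangle,
\]
defined from $(\bar\delta,D_*,\bar w)$ by one fixed formula, such that:
\begin{enumerate}
\item[(a)] $\varepsilon(*)$ is a successor ordinal $<\hrtg(\cP(Y))$;
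\item[(b)] $\langle D_\varepsilon:\varepsilon\le\varepsilon(*)\rangle$ is
strictly increasing and continuous, with $D_0=D_*$ and
$D_{\varepsilon(*)}=\cP(Y)$;
\item[(c)] $\langle\alpha_\varepsilon:\varepsilon\le\varepsilon(*)\rangle$
is a strictly increasing continuous sequence of ordinals, $\alpha_0=0$, and
each $g_\alpha$ belongs to $\Pi\bar\delta$;
\end{enumerate}
and for every $\varepsilon<\varepsilon(*)$:
\begin{enumerate}
\item[(d)] $D_\varepsilon$ and $E_\varepsilon$ are filters on $Y$,
$A_\varepsilon\subseteq Y$,
$D_{\varepsilon+1}=D_\varepsilon+A_\varepsilon$ and
$E_\varepsilon=D_\varepsilon+(Y\setminus A_\varepsilon)$;
\item[(e)] $\cf(\alpha_{\varepsilon+1})\ge\theta$ and
$\bar g\rest\alpha_{\varepsilon+1}$ is $<_{D_\varepsilon}$-increasing;
\item[(f)]
$\langle g_\alpha:\alpha_\varepsilon\le\alpha<\alpha_{\varepsilon+1}\rangle$
is increasing and cofinal in $(\Pi\bar\delta,<_{E_\varepsilon})$.
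\end{enumerate}
\end{theorem}

\begin{remark}
1) The assumptions of \cite[1.7]{Sh1005} imply \ref{hyp}. We obtain $\bar w$
by listing the well ordered covering family given there, and then only
\ref{hyp}(c)$(\gamma)$ needs comment. It is assumed there that
$\Fil^4_{\aleph_1}(Y)$ is small. This is a set of quadruples whose first
coordinate ranges over all of $\Fil(Y)$, so $\Fil(Y)$ is small. If $\pi$
maps $Y$ onto $\kappa$, then $D\mapsto\{B\subseteq\kappa:\pi^{-1}[B]\in D\}$
maps $\Fil(Y)$ onto $\Fil(\kappa)$. So $\Fil(\kappa)$ is small.

\noindent
2) Two further assumptions made there are not needed: that $D_*$ is
$\aleph_1$-complete, and that
$\hrtg([\alpha]^{\aleph_0}\times\partial)\le\theta$ for all
$\alpha<\theta$.

\noindent
3) Our conclusion is $(B)^+$ of \cite[1.7]{Sh1005}, with the sets
$A_\varepsilon$ themselves defined, and not only their classes modulo
$D_\varepsilon$ (compare \cite[2.16]{Sh1005}). Two clauses of $(B)^+$ must
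be read as intended. Clause (d) there, that $A_\varepsilon$ is
$D_\varepsilon$-positive, concerns $\varepsilon+1<\varepsilon(*)$, since
$D_{\varepsilon(*)}=\cP(Y)$. Clause (k) there, as printed, puts
$E_\varepsilon=D_\varepsilon$ for non-successor $\varepsilon$. For
$\varepsilon=0$ this would fail even in $\ZFC$, for the product of two
distinct large regular cardinals with $D_*=\{Y\}$. We use
$E_\varepsilon=D_\varepsilon+(Y\setminus A_\varepsilon)$ for all
$\varepsilon$, as does the proof of \cite[2.16]{Sh1005}.
\end{remark}

\begin{proof}[Proof of \ref{pcf}]
We define $D_\varepsilon$, $\alpha_\varepsilon$ and
$\bar g\rest\alpha_\varepsilon$ by recursion on $\varepsilon$, stopping when
$D_\varepsilon=\cP(Y)$. We maintain:
\begin{enumerate}
\item[$\boxplus_\varepsilon$] $\bar g\rest\alpha_\varepsilon$ is a
$<_{D_\varepsilon}$-increasing sequence of members of $\cF$, and it has a
$<_{D_\varepsilon}$-upper bound in $\Pi\bar\delta$.
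\end{enumerate}
We shall have $A_\zeta\in D_{\zeta+1}\setminus D_\zeta$, so the sets
$A_\zeta$ are distinct. Hence every stage $\varepsilon$ which we reach
satisfies $\varepsilon<\hrtg(\cP(Y))\le\theta$.

\smallskip\noindent
\underline{Case 1}: stage $0$. Let $D_0=D_*$ and $\alpha_0=0$.

\smallskip\noindent
\underline{Case 2}: stage $\varepsilon+1$, where $D_\varepsilon$ is a
filter. For $\alpha\ge\alpha_\varepsilon$, let $g_\alpha$ be the first
$<_{D_\varepsilon}$-upper bound of $\bar g\rest\alpha$ in $\cF$, as long as
there is one. These are distinct members of the set $\cF$, so we reach an
$\alpha$ for which there is none; call it $\alpha_{\varepsilon+1}$. By
\ref{main}(2), $\bar g\rest\alpha_{\varepsilon+1}$ has no
$<_{D_\varepsilon}$-upper bound in $\Pi\bar\delta$. In particular
$\alpha_{\varepsilon+1}>\alpha_\varepsilon$, by $\boxplus_\varepsilon$.

Apply \ref{split} to $D_\varepsilon$ and
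$\bar g\rest\alpha_{\varepsilon+1}$. Let $A_\varepsilon$ be the first set
as in \ref{split}(B)(b), and define $D_{\varepsilon+1}$ and $E_\varepsilon$
by (d). As $A_\varepsilon\notin D_\varepsilon$, the family $E_\varepsilon$
is a filter. Claim \ref{split} gives (e) and $\boxplus_{\varepsilon+1}$. It
also gives (f), because a nonempty end segment of an increasing cofinal
sequence is cofinal.

\smallskip\noindent
\underline{Case 3}: a limit stage $\varepsilon$. Take unions. Then
$D_\varepsilon$ is a filter and $\bar g\rest\alpha_\varepsilon$ is
$<_{D_\varepsilon}$-increasing. Since
$\cf(\alpha_\varepsilon)\le\varepsilon<\theta$, the sequence is bounded by
\ref{split}(B)(a). So $\boxplus_\varepsilon$ holds.

\smallskip
The recursion must stop at some $\varepsilon(*)<\hrtg(\cP(Y))$. This is a
successor ordinal, since Cases 1 and 3 produce filters. Finally, the
definitions made refer only to $\bar\delta$, $D_*$ and the well ordering of
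$\OD_p$, where $p=(\bar\delta,\bar w)$. So one formula defines the whole
system from $(\bar\delta,D_*,\bar w)$.
\end{proof}

\end{document}
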